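\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Localization properties of Frenkel excitons with Lorentzian
disorder:\\ Chains, monolayers, and crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the disorder scaling of the participation number of band-edge
Frenkel excitons with Lorentzian diagonal disorder of width $\Delta$, for
nearest-neighbor and long-range couplings in one to four dimensions. We prove
that in the Lifshits tail, starting a fixed number of linewidths from the bare
band edge, the typical participation number is that of the disorder-averaged
Green's function, up to factors independent of $\Delta$. For nearest-neighbor
and dipolar chains this holds throughout the absorption band, and also for the
mean, giving $\Delta^{-1/2}$ and $[\ln(1/\Delta)/\Delta]^{1/2}$, respectively.
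The self-consistent estimate used for chains remains correct on the square
lattice. It fails on the cubic lattice, where the law is $\Delta^{-1}$ instead
of $\Delta^{-3/2}$, and for a dipolar monolayer, where it is $\ln^2(1/\Delta)$
instead of $\Delta^{-2}$. Deeper in the tail, the wave functions converge to
translates of the Green's function, which fixes the prefactors.
\end{abstract}

\maketitle

\section{Introduction}

The optical response of a molecular aggregate is carried by Frenkel excitons
near one edge of the exciton band. Static disorder localizes these states. The
number of molecules over which they remain coherent controls the width of the
absorption line and the rate of superradiant
emission,~\cite{Knapp84,Fidder91} and its usual measure is the participation
number.

The standard estimate of this number equates the level spacing of a
disorder-free segment to the disorder felt by an exciton on that
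segment.~\cite{Malyshev91,Malyshev95} Vlaming, Malyshev, and
Knoester~\cite{Vlaming09} applied it to nearest-neighbor chains with Lorentzian
disorder of width $\Delta$, the Lloyd model.~\cite{Lloyd69} They predicted
$N^*\propto\Delta^{-1/2}$, in contrast to the Gaussian law $\Delta^{-2/3}$, and
supported this by simulations. Their approach was later extended to chains with
L\'evy disorder.~\cite{Eisfeld10,Moebius14} For Gaussian chains with all
dipole-dipole interactions, the same estimate predicts a logarithmic
correction.~\cite{Malyshev95,Malyshev01} Planar and tubular aggregates have
been studied numerically for disorder of finite
variance.~\cite{Rodriguez02,Bondarenko20}

Rigorous work has mostly addressed whether the states are localized. This
includes localization near the band edge at weak
disorder,~\cite{Aizenman94,Elgart09,Fresta20} the recent results on the
spectral type for a box distribution,~\cite{OpenAI26} and a conjectured
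relation between the Lloyd model and a supersymmetric sigma
model.~\cite{Sabot26} Lower bounds on participation numbers are available for
bounded weak disorder.~\cite{Ammari26} None of these works gives the scaling of
the participation number for Lorentzian disorder.

In this paper, we derive that scaling, with matching upper and lower bounds,
for a class of lattices and couplings that includes dipolar chains, dipolar
monolayers, and nearest-neighbor crystals. The law of
Ref.~\onlinecite{Vlaming09} is a special case. For a dispersion $|k|^\beta$ in
$d$ dimensions, the self-consistent estimate turns out to be correct if
$\beta>3d/4$ and wrong if $\beta<3d/4$. In the latter case, the participation
number is set by sharp peaks of the wave function at a few resonant molecules.
The picture of a deep tail state as the bound state of a single impurity is
old.~\cite{Lifshitz64,Vlaming09} Here we control it at energies of the order of
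the linewidth, uniformly as $\Delta\to0$, when each state overlaps with a
diverging number of random sites.

Section~\ref{sec:background} defines the model and states the results. In
Sec.~\ref{sec:wave}, we obtain an exact description of the wave functions at a
given energy and prove their localization. Section~\ref{sec:scaling} derives
the scaling laws, and Sec.~\ref{sec:summary} collects the conclusions and the
remaining questions. Three appendices contain the estimates of the Green's
function, the averages over random phases, and the argument specific to chains.

\section{Theoretical background}
\label{sec:background}

\subsection{Frenkel Hamiltonian}

On a periodic box $\Lambda$ of the lattice $\mathbb Z^d$, we consider
\begin{equation}
H=T+\sum_xV_x|x\rangle\langle x| ,\qquad
\epsilon(k)=\sum_{x\in\mathbb Z^d\setminus\{0\}}J_x(1-\cos k\cdot x),
\end{equation}
where $T$ is translation invariant with dispersion $\epsilon(k)$. Energies are
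measured from the bare band edge, in units of the nearest-neighbor coupling.
The $V_x$ are independent, with density $\Delta/[\pi(V^2+\Delta^2)]$.

Three kinds of coupling are treated:
\begin{itemize}
\item nearest-neighbor coupling, for which we set $\beta=2$ and $e(k)=k^2$;
\item $J_x=|x|^{-d-\beta}$ with $0<\beta<2$, for which $e(k)=k^\beta$;
\item the dipolar chain, $d=1$ and $J_x=|x|^{-3}$, for which $\beta=2$ and
$e(k)=k^2\ln(2+1/k)$.
\end{itemize}
In each case $\epsilon(k)\asymp e(|k|)$, where $\asymp$ means that the ratio
lies between two positive constants. We assume throughout that
\begin{equation}\label{range}
d<2\beta+1,\qquad \beta\ne3d/4 .
\end{equation}
A monolayer with dipoles normal to the plane has $d=2$ and $\beta=1$. Its
coupling has the opposite sign, but $H\to-H$ brings it to the present form.

The participation number of a state $\psi$ is
$N=\|\psi\|_2^4/\|\psi\|_4^4$, where $\|\psi\|_p^p=\sum_x|\psi_x|^p$ and
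$\|\cdot\|=\|\cdot\|_2$. For a quantity $F(\psi)$ that is unchanged by
translation and rescaling of $\psi$, the average over the states at energy $E$
is defined by
\begin{equation}
\rho(E)\langle F\rangle_E=\frac1{|\Lambda|}\,
\overline{\sum_\nu\delta(E-E_\nu)F(\psi_\nu)} .
\end{equation}
The bar denotes the disorder average and $\rho$ is the density of states. All
statements hold for almost every $E$ and all sufficiently large boxes. The
positive constants $c$ and $C$ never depend on $E$, $\Delta$, or $\Lambda$.

\subsection{Averaged Green's function}

The averaged Green's function of the Lloyd model
is~\cite{Lloyd69} $g=(T-E-i\Delta)^{-1}$. We also write $g$ for the function
$g_x=\langle x|g|0\rangle$, and $\|g\|_p$ always refers to this function. Its
Fourier transform is $\hat g=1/(\epsilon-E-i\Delta)$. We introduce
\begin{equation}\label{ell}
\eta=\sqrt{E^2+\Delta^2},\qquad \lambda=\Delta/\eta,\qquad e(1/\ell)=\eta ,
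\end{equation}
the last equation defining the length $\ell$. We work in the band-edge region
\begin{equation}\label{region}
E\le\kappa\Delta,\qquad \ell\ge4 ,
\end{equation}
where $\kappa>0$ is arbitrary but fixed.

Choose $\alpha$ with $(d-1)/2<\alpha<\min(\beta,d)$, as Eq.~(\ref{range})
allows, and $0<m<\beta$. For nearest-neighbor coupling, any $m>0$ may be used.
Appendix~\ref{app:g} shows that
\begin{equation}\label{gbound}
|g_x|\le\frac{C}{\eta\ell^d}\,\omega\!\left(\frac{\max(|x|,1)}{\ell}\right),
\qquad
\omega(r)=\begin{cases}r^{-d+\alpha},&r\le1,\\ r^{-d-m},&r>1.\end{cases}
\end{equation}
In particular, $\Delta\|g\|_1\le C$. With $\int_k$ denoting the average over
the Brillouin zone, it also shows that
\begin{equation}\label{norms}
\|g\|_2^2\asymp\int_k(e+\eta)^{-2}\ge\frac{c}{\eta^2\ell^d},\qquad
\|g\|_4^4\asymp Q^3,\qquad Q=\int_k|\hat g|^{4/3} .
\end{equation}
Here $Q\asymp\ell^{-d}\eta^{-4/3}$ for $\beta>3d/4$, and $Q\asymp1$ for
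$\beta<3d/4$. The participation number of $g$ is therefore
\begin{equation}\label{Ng}
N_g=\frac{\|g\|_2^4}{\|g\|_4^4}\asymp
\begin{cases}
\ell^d,&\beta>3d/4,\\
\ell^{4\beta-2d},&d/2<\beta<3d/4,\\
\ln^2\ell,&\beta=d/2,\\
1,&\beta<d/2 .
\end{cases}
\end{equation}

\subsection{Estimates of the participation number}
\label{sec:results}

Lorentzian disorder is not reduced by averaging over a region. Carried over to
$d$ dimensions, the self-consistent argument thus equates $\Delta$ to the level
spacing $e(1/\ell)$ of a region of side $\ell$, and predicts $N^*\sim\ell^d$.
Our main result is that the correct scale is $N_g$.

Define $q_*=1/8$ if $\beta<3d/4$. If $\beta>3d/4$, let $q_*=\infty$ for
nearest-neighbor coupling and $q_*=(d+2\beta)/(3d)$ otherwise. Under the
conditions (\ref{range}) and (\ref{region}), we prove the following.

(i) \emph{Lower bound.} At all energies in this region,
\begin{equation}\label{lower}
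\langle N^{-1/2}\rangle_E^{-2}\ge cN_g .
\end{equation}

(ii) \emph{Upper bound.} For each $0<q<q_*$, there are constants $K$ and $C$
such that
\begin{equation}\label{upper}
\langle N^q\rangle_E^{1/q}\le CN_g\qquad\text{for }E\le-K\Delta .
\end{equation}
For chains with $\beta>1/2$, this holds for all $E\le\kappa\Delta$.

(iii) \emph{Shape of the states.} Let $E\le-K\Delta$ and $0<\delta<1$. Apart
from a fraction of at most $C(\lambda/\delta)^{1/3}$, each state at energy $E$
satisfies, after a translation and multiplication by a constant,
\begin{equation}\label{shape}
\|\psi-g\|_2\le\delta\|g\|_2,\qquad\|\psi-g\|_4\le\delta\|g\|_4 .
\end{equation}

Where (ii) applies, the fraction of states with $N/N_g$ outside $[1/t,t]$ is at
most $C(t^{-1/2}+t^{-q})$. The typical value $N^*$, taken as the median or the
geometric mean, therefore obeys $N^*\asymp N_g$. If $q_*>1$, so does the mean
$\langle N\rangle_E$ studied in Ref.~\onlinecite{Vlaming09}.
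Table~\ref{tab} lists the main cases.

\begin{table}[ht]
\caption{Scaling as $\Delta\to0$ at fixed $E/\Delta$. For the chains,
$E/\Delta$ is arbitrary. For the other systems, $E/\Delta\le-K$. In the first
three rows the law also holds for the mean.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
System & Self-consistent estimate $\ell^d$ & $N^*$\\ \hline
Nearest-neighbor chain & $\Delta^{-1/2}$ & $\Delta^{-1/2}$\\
Dipolar chain & $[\ln(1/\Delta)/\Delta]^{1/2}$ & $[\ln(1/\Delta)/\Delta]^{1/2}$\\
Nearest-neighbor square lattice & $\Delta^{-1}$ & $\Delta^{-1}$\\
Nearest-neighbor cubic lattice & $\Delta^{-3/2}$ & $\Delta^{-1}$\\
Dipolar monolayer & $\Delta^{-2}$ & $\ln^2(1/\Delta)$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Structure of the wave functions}
\label{sec:wave}

\subsection{Scattering representation}

We use the familiar correspondence between Lorentzian energies and uniform
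phases.~\cite{Fishman82} Set
\begin{equation}
S=1+2i\Delta g,\qquad z_x=\frac{V_x+i\Delta}{V_x-i\Delta},\qquad
Z=\mathrm{diag}(z_x).
\end{equation}
The matrix $S$ is unitary and symmetric, and the $z_x$ are independent and
uniform on the unit circle. With $\psi=g\phi$, the equation $H\psi=E\psi$ is
equivalent to $\phi=ZS\phi$. Its solutions satisfy
$\phi_x=-(V_x+i\Delta)\psi_x$.

We single out the site $0$, called the root. Given the other phases, we solve
\begin{equation}\label{scatter}
\phi_0=1,\qquad\phi_x=z_x(S\phi)_x\quad(x\ne0).
\end{equation}
The solution is almost surely unique, because the determinant of the system is
a polynomial in the phases that equals one at $z=0$. By unitarity,
$r=(S\phi)_0$ has modulus one. Thus $z_0=\bar r$ is the only choice of $z_0$
for which $E$ is an eigenvalue with $\psi_0\ne0$. We write $\E$ for the average
over the $z_x$ with $x\ne0$, with $z_0$ tuned in this way.

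Let $\Phi_x$ be a function of a site, a state, and the disorder, which is
covariant under translations and unchanged by rescaling the state. Then
\begin{equation}\label{root}
\frac1{|\Lambda|}\,\overline{\sum_\nu\delta(E-E_\nu)
\sum_x\frac{|\phi_{\nu x}|^2}{\|\psi_\nu\|^2}\,\Phi_x}
=\frac\Delta\pi\,\E\,\Phi_0 .
\end{equation}
This is rank-one spectral averaging.~\cite{Simon86} The levels are almost
surely simple, as their discriminant is a nonzero polynomial in the $V_x$. By
translation invariance it suffices to consider $x=0$. We integrate over $V_0$
using $dE_\nu/dV_0=|\psi_{\nu0}|^2/\|\psi_\nu\|^2$. The remaining factor
$|\phi_{\nu0}/\psi_{\nu0}|^2=V_0^2+\Delta^2$ cancels the denominator of the
Lorentzian, which gives Eq.~(\ref{root}).

The left-hand side of Eq.~(\ref{root}) is unchanged if $\Phi_x$ is replaced by
$\sum_y|\phi_y|^2\Phi_y/\|\phi\|^2$. Hence
\begin{equation}\label{reroot}
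\E\sum_x\frac{|\phi_x|^2}{\|\phi\|^2}\,\Phi_x=\E\,\Phi_0 .
\end{equation}
From this we derive an orthogonality relation. If $M$ is translation invariant
and $f$ is analytic on the closed unit disk, then
\begin{equation}\label{orth}
\E\,\frac{\|Mf(Z)\phi\|^2}{\|\phi\|^2}=\|M|0\rangle\|^2\;\E|f(z_0)|^2 .
\end{equation}
Indeed, by Eq.~(\ref{reroot}) the left-hand side equals
$\sum_y(M^\dagger M)_{0y}\,\E[\overline{f(\bar r)}f(z_y)\phi_y]$. Multiply all
phases in Eq.~(\ref{scatter}) by a common factor $u$. For $|u|=1$ this
preserves their distribution. For $|u|<1$, the function $r(u)$ is analytic,
with $|r|\le1$ and $r(0)=S_{00}$. For $y\ne0$, the function $\phi_y(u)$ is
analytic, vanishes at $u=0$, and has norm at most one in the Hardy space $H^2$
(Appendix~\ref{app:phase}). Since $\overline{f(\bar r)}$ is analytic in $r$,
the average over $|u|=1$ removes every term with $y\ne0$.

Taking $\Phi=F\|\psi\|^2/\|\phi\|^2$ in Eq.~(\ref{root}), and $f=1$ and $M=g$
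in Eq.~(\ref{orth}), we find $\rho=\Delta\|g\|_2^2/\pi$ and
\begin{equation}\label{X}
\langle F\rangle_E=\E[XF],\qquad
X=\frac{\|\psi\|^2}{\|g\|_2^2\,\|\phi\|^2},\qquad\E X=1 .
\end{equation}
Including in $M$ the projector on one plane wave recovers Lloyd's spectral
function,
\begin{equation}\label{spectral}
\left\langle|\hat\psi(k)|^2/\|\psi\|^2\right\rangle_E
=|\hat g(k)|^2/\|g\|_2^2 .
\end{equation}

\subsection{Resonant molecules}

The average $\E$ involves independent phases, whereas the physical average
carries the weight $X$. To pass from one to the other, we must exclude that $X$
is concentrated on rare configurations. We show that
\begin{equation}\label{Xp}
\E X^p\le C_p\qquad\text{for every }1\le p<2 .
\end{equation}

Let $\gamma=4\Delta^2\|g\|_2^2$ and $S_{00}=|S_{00}|e^{i\vartheta}$. Unitarity
gives $1-|S_{00}|\le\sum_{x\ne0}|S_{x0}|^2\le\gamma$. For $\tau\ge1$, we select
the molecules close to resonance by the filter
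\begin{equation}
f(z)=\frac{1-\sigma}{1-\sigma e^{i\vartheta}z},\qquad
1-\sigma=\min(1,\tau\gamma).
\end{equation}
On the unit circle $|f|^2\le\mathrm{Re}f\le1$, and hence
$|1-f|^2\le1-\mathrm{Re}f$. The mean value property gives
$\E|f(z_y)|^2\le f(0)\le\tau\gamma$ for $y\ne0$. Applied to $r(u)$, it gives
\begin{equation}
\E|1-f(z_0)|^2\le1-f(\bar S_{00})
=\frac{\sigma(1-|S_{00}|)}{1-\sigma|S_{00}|}\le\frac1\tau .
\end{equation}

Define $X_1$ and $X_2$ by replacing $\psi$ in $X$ with $gf(Z)\phi$ and
$g[1-f(Z)]\phi$, respectively. Then $X\le2X_1+2X_2$, and Eq.~(\ref{orth})
yields $\E X_2\le1/\tau$. For the resonant part, we write $f_x=f(z_x)$ and use
$2|f_x\phi_xf_y\phi_y|\le|\phi_xf_y|^2+|\phi_yf_x|^2$ to obtain
\begin{equation}
X_1\le\sum_x\frac{|\phi_x|^2}{\|\phi\|^2}\,n_x,\qquad
n_x=\sum_y\frac{|(g^\dagger g)_{xy}|}{\|g\|_2^2}\,|f_y|^2 .
\end{equation}
Every term of $n_0$ lies in $[0,1]$. Those with $y\ne0$ are independent, and
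their sum has a mean of at most
$\tau\gamma\|g\|_1^2/\|g\|_2^2=4\tau\Delta^2\|g\|_1^2\le C\tau$. By convexity
and Eq.~(\ref{reroot}), $\E X_1^j\le\E n_0^j\le C_j\tau^j$ for each positive
integer $j$. The probability that $X>t$ is therefore at most
$4/(\tau t)+C_j(\tau/t)^j$. For $t\ge1$ and any small $\delta>0$, the choice
$\tau=t^{1-\delta}$, $j\ge2/\delta$ bounds this by $Ct^{-2+\delta}$. This
proves Eq.~(\ref{Xp}).

\subsection{Localization}

We next bound the amplitude away from the root by fractional
moments,~\cite{Aizenman93} a method that has also been developed for random
phases.~\cite{Joye05,Hamza09} To obtain constants that are uniform in $\Delta$,
we apply it to blocks of sites whose size grows with the distance from the
root.

Call a site open if its phase is replaced by zero. For a set $D$ that does not
contain the root, let $\phi^D$ solve Eq.~(\ref{scatter}) with $D$ open, and put
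$\xi^D=S\phi^D$. Subscripts denote restrictions of vectors and matrices to sets
of sites, and $\|\cdot\|_\HS$ is the Hilbert-Schmidt norm. Let $A\subset D$,
let $B$ be disjoint from $D\cup\{0\}$, and let $\E_B$ be the average over the
phases in $B$. For $0<s<1$ and any matrix $M$ that does not depend on these
phases, Appendix~\ref{app:phase} gives
\begin{subequations}\label{three}
\begin{align}
\E_B\|M\phi^D_B\|^s&\le C_s\|M\|_\HS^s\,\|\xi_B^{D\cup B}\|^s,\label{frac}\\
\|\xi_A^{D\cup B}\|^s&\le\E_B\|\xi_A^D\|^s,\label{mono}\\
\E_B\|\xi_A^D\|^2&\le\|\xi_A^{D\cup B}\|^2+\|\xi_B^{D\cup B}\|^2 .\label{flux}
\end{align}
\end{subequations}

Fix $0\le\mu<m$ and $0.9\le s<1$ such that
\begin{equation}\label{smu}
s(d+m-\mu)>d .
\end{equation}
For a partition of $\Lambda\setminus\{0\}$ into blocks $a$ of $|a|$ sites,
define
\begin{equation}
F_a=\E\|\xi_a^a\|^s,\qquad
w_a=\left[1+\frac{\mathrm{dist}(a,0)}{\ell}\right]^{\mu s},\qquad
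U=\sum_aw_a|a|^{s/2}F_a .
\end{equation}
Unitarity gives $F_a\le1$, so $U$ is finite. We claim that there is a
partition, with blocks of diameter at most $C\ell$, for which
\begin{equation}\label{U}
U\le C\lambda^s\qquad\text{if }E\le-K\Delta .
\end{equation}
For chains with $\beta>1/2$, Appendix~\ref{app:chain} shows in addition that
$U\le C$ can be achieved for all $E\le\kappa\Delta$.

To prove Eq.~(\ref{U}), we start from
$\xi_a^a=S_{a0}+\sum_{b\ne a}S_{ab}\phi_b^a$. Applying Eq.~(\ref{frac}) to each
term, and then Eq.~(\ref{mono}), gives
\begin{equation}\label{iter}
F_a\le\|S_{a0}\|^s+C_s\sum_{b\ne a}\|S_{ab}\|_\HS^sF_b .
\end{equation}

Let $2^n\le\ell<2^{n+1}$. Cut each coordinate axis into the interval
$(-2^n,2^n)$ and further intervals of $2^n$ to $2^{n+1}$ sites. We call the
products of these intervals cells. The blocks are the noncentral cells and the
shells $2^j\le|x|_\infty<2^{j+1}$, $0\le j<n$, of the central cell. Let $r_a$
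be $\ell$ for a cell, $2^j$ for a shell, and $1$ for the root, so that
$|a|\asymp r_a^d$. For $a\ne b$, where $b$ may be the root, we have
\begin{equation}\label{Sab}
\|S_{ab}\|_\HS\le C\lambda\,\frac{\sqrt{|a||b|}}{\ell^d}\,
\omega\!\left(\frac{\max\{r_a,r_b,\mathrm{dist}(a,b)\}}{\ell}\right).
\end{equation}
If the blocks do not touch, even at a corner, their distance is at least
$c\max(r_a,r_b)$, and Eq.~(\ref{Sab}) follows from Eq.~(\ref{gbound}). If they
touch, then $r_a\asymp r_b$, and at most $C|v|r_a^{d-1}$ pairs of sites have a
given separation $v$. In that case
\begin{equation}
\|S_{ab}\|_\HS^2\le C\lambda^2\ell^{-2\alpha}r_a^{d-1}
\sum_{0<|v|\le Cr_a}|v|^{1+2\alpha-2d}\le C\lambda^2(r_a/\ell)^{2\alpha},
\end{equation}
because $2\alpha+1>d$. This is again Eq.~(\ref{Sab}).

Put $\Gamma_{ab}=\sqrt{|a|/|b|}\,\|S_{ab}\|_\HS$. By Eq.~(\ref{Sab}),
$\Gamma_{ab}\le C\lambda(r_a/\ell)^\alpha$ if $a$ is a shell, and
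$\Gamma_{ab}\le C\lambda[1+\mathrm{dist}(a,b)/\ell]^{-d-m}$ if $a$ is a cell.
It follows that $\sum_{a\ne b}w_a\Gamma_{ab}^s\le C\lambda^sw_b$: the sum over
shells is geometric, and the sum over cells converges by Eq.~(\ref{smu}).
Multiplying Eq.~(\ref{iter}) by $w_a|a|^{s/2}$ and summing, we find
$U\le C\lambda^s(1+U)$. Since $\lambda\le1/K$, Eq.~(\ref{U}) follows for large
enough $K$.

One consequence will be used repeatedly. If $M$ is translation invariant, its
columns in a block $b$ have Hilbert-Schmidt norm $\sqrt{|b|}\,\|M|0\rangle\|$.
Equation~(\ref{frac}) with $D=\emptyset$ then gives
\begin{equation}\label{Mphi}
\E\,\|M(\phi-|0\rangle)\|^s\le CU\,\|M|0\rangle\|^s .
\end{equation}

\section{Participation number distributions and scaling}
\label{sec:scaling}

\subsection{Lower bound}

The Hausdorff-Young and H\"older inequalities give, for every vector $\psi$,
\begin{equation}\label{HY}
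\|\psi\|_4^2\le\left(\int_k|\hat\psi|^{4/3}\right)^{3/2}
\le Q^{1/2}\int_k|\hat\psi|^2|\hat g|^{-2/3} .
\end{equation}
We divide by $\|\psi\|^2$ and average with Eq.~(\ref{spectral}). The result is
\begin{equation}\label{explicit}
\langle N^{-1/2}\rangle_E\le
\frac{\left(\int_k|\hat g|^{4/3}\right)^{3/2}}{\int_k|\hat g|^2}.
\end{equation}
This inequality has no undetermined constant and holds for any dispersion,
energy, and disorder strength. Together with Eq.~(\ref{norms}), it proves (i).

\subsection{Upper bound}

Under the hypotheses of (ii), we have $U\le C$. Consider first $\beta<3d/4$,
where $N_g\asymp\|g\|_2^4$. Since $\phi=(T-E-i\Delta)\psi$ and the couplings
are summable, $1=|\phi_0|\le C\max_x|\psi_x|$. This peak gives
$\|\psi\|_4\ge c$, so that
\begin{equation}
N\le CN_g\left(\|\psi\|/\|g\|_2\right)^4 .
\end{equation}
By Eq.~(\ref{Mphi}) with $M=g$, the ratio in parentheses has a bounded moment
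of order $s$. Equations~(\ref{X}) and (\ref{Xp}) and H\"older's inequality then
yield Eq.~(\ref{upper}) whenever $1/p+4q/s\le1$. With $p$ close to 2 and $s$
close to 1, this covers every $q<1/8$.

Now let $\beta>3d/4$, where $N_g\asymp\ell^d$. In the rest of this subsection,
$a$ runs over all cells, including the central one. Let
$P_a=\|\psi_a\|^2/\|\psi\|^2$, and let $\mathcal N=1/\sum_aP_a^2$ be the number
of participating cells. The Cauchy-Schwarz inequality gives
$N\le C\ell^d\mathcal N$, so it remains to bound $\mathcal N$.

For any block $b$, or for the root, Eqs.~(\ref{gbound}) and (\ref{norms}) imply
\begin{equation}
\|g_{ab}\|_\HS\le C\sqrt{|b|}\,\|g\|_2\,[1+\mathrm{dist}(a,b)/\ell]^{-d-m}.
\end{equation}
We apply Eq.~(\ref{frac}) to $\psi_a=g_{a0}+\sum_bg_{ab}\phi_b$ and sum over
$a$ using Eq.~(\ref{smu}). This shows that
\begin{equation}
W=\sum_aw_a\frac{\|\psi_a\|^s}{\|g\|_2^s}\qquad\text{satisfies}\qquad
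\E W\le C(1+U)\le C .
\end{equation}

The $\lfloor\mathcal N/16\rfloor$ cells nearest to the root carry a total
weight $\sum P_a\le1/4$, by the Cauchy-Schwarz inequality. The cells with
$P_a>4/\mathcal N$ also carry at most $1/4$. The remaining cells thus carry at
least $1/2$. Each of them has $w_a\ge c\,\mathcal N^{\mu s/d}$ and
$P_a^{s/2}\ge P_a(\mathcal N/4)^{1-s/2}$. Moreover, $\|\phi\|\ge1$ implies
$\|\psi\|^2\ge X\|g\|_2^2$. We conclude that
\begin{equation}
W\ge cX^{s/2}\mathcal N^{\theta},\qquad\theta=1-\frac s2+\frac{\mu s}d .
\end{equation}
For $q<\theta$, H\"older's inequality gives
\begin{equation}
\langle\mathcal N^q\rangle_E\le C\,\E\big[X^{1-sq/(2\theta)}W^{q/\theta}\big]
\le C(\E W)^{q/\theta}(\E X^p)^{1-q/\theta},\qquad
p=\frac{\theta-sq/2}{\theta-q}.
\end{equation}
We have $p<2$ when $q(2-s/2)<\theta$. Taking $\mu$ close to $m$, and then $s$
close to 1, admits every $q<(d+2m)/(3d)$. Since $m$ can be taken close to
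$\beta$, or arbitrarily large for nearest-neighbor coupling, (ii) is proved.

\subsection{States deep in the tail}

We apply Eq.~(\ref{Mphi}) to $\psi-g=g(\phi-|0\rangle)$ twice: once with $M=g$,
and once with the Fourier multiplier $|\hat g|^{2/3}$, which controls
$\|\psi-g\|_4$ through Eq.~(\ref{HY}). With Eqs.~(\ref{norms}) and (\ref{U}),
we obtain
\begin{equation}
\E\|\psi-g\|_2^s\le C\lambda^s\|g\|_2^s,\qquad
\E\|\psi-g\|_4^s\le C\lambda^sQ^{3s/4}\le C\lambda^s\|g\|_4^s .
\end{equation}
Under $\E$, Eq.~(\ref{shape}) therefore fails with probability at most
$C(\lambda/\delta)^s$. By H\"older's inequality and Eq.~(\ref{Xp}) with
$p=9/5$, the corresponding fraction of states is at most
$C(\lambda/\delta)^{4s/9}$. As $4s/9>1/3$, this proves (iii).

In particular, the distribution of $N/N_g$ concentrates at one as
$E/\Delta\to-\infty$, uniformly in $\Delta$. For $\Delta\ll-E\ll1$, we can
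evaluate $N_g$ explicitly.

If $\beta>3d/4$, the rescaled symbol $\eta\hat g(k/\ell)$ converges in $L^2$
and $L^{4/3}$, by dominated convergence. By the Parseval and Hausdorff-Young
relations, both norms may then be computed in the continuum. For the two chains
in Table~\ref{tab}, the limiting shape is $e^{-|x|/\ell}$, and $N_g\simeq2\ell$.
For the square lattice it is $K_0(|x|/\ell)$, and we use~\cite{Bailey08}
$\int_0^\infty rK_0^2\,dr=1/2$ and $\int_0^\infty rK_0^4\,dr=7\zeta(3)/8$.

If $\beta<3d/4$, then $\hat g\to1/\epsilon$ in $L^{4/3}$. Hence $\|g\|_4^4$
tends to the finite constant
$\Sigma=\sum_x[\int_ke^{ik\cdot x}/\epsilon(k)]^4$ of the infinite lattice. On
the cubic lattice, $\|g\|_2^2\simeq1/(8\pi\sqrt{|E|})$. For the monolayer,
$\epsilon\simeq2\pi|k|$ gives $\|g\|_2^2\simeq(2\pi)^{-3}\ln(1/|E|)$.

All but a vanishing fraction of the states thus have
\begin{equation}
N\simeq\begin{cases}
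2\,|E|^{-1/2}&\text{(nearest-neighbor chain)},\\
[2\ln(1/|E|)/|E|]^{1/2}&\text{(dipolar chain)},\\
4\pi/[7\zeta(3)|E|]&\text{(square lattice)},\\
1/(64\pi^2\Sigma|E|)&\text{(cubic lattice)},\\
\ln^2(1/|E|)/[(2\pi)^6\Sigma]&\text{(dipolar monolayer)}.
\end{cases}
\end{equation}
The simulations of Ref.~\onlinecite{Vlaming09} used the window
$-1.4\Delta\le E\le-\Delta$, where our result fixes the exponent but not the
prefactor. At the center of that window,
$N_g\simeq2/\mathrm{Re}\sqrt{-E-i\Delta}\approx1.7\,\Delta^{-1/2}$, which is
already close to the reported fit $2.19\,\Delta^{-0.48}$.

Equation~(\ref{shape}) also explains why the self-consistent estimate fails. On
the cubic lattice, $g_x$ behaves as $e^{-|x|/\ell}/|x|$. The sum of its squares
comes from distances of order $\ell$, but the sum of its fourth powers comes
from the few sites nearest to the center. The estimate gives the size of the
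state correctly, while $N$ is smaller than its volume by a factor of order
$\ell$.

This has an optical consequence. Equation~(\ref{spectral}) at $k=0$ gives the
mean oscillator strength per state, $\langle O\rangle_E=1/(\eta^2\|g\|_2^2)$.
At fixed $E/\Delta$, it scales as $\Delta^{-3/2}$ on the cubic lattice and as
$\Delta^{-2}/\ln(1/\Delta)$ in the monolayer. In both systems it exceeds $N^*$
by a diverging factor. The states concerned remain visible at weak disorder:
the absorption line $\rho\langle O\rangle_E=\Delta/(\pi\eta^2)$ assigns to the
window $-2K\Delta\le E\le-K\Delta$ a share that does not depend on $\Delta$.

\section{Summary}
\label{sec:summary}

For Lorentzian disorder, the averaged Green's function determines the scale of
the participation number of individual tail states. This proves the
$\Delta^{-1/2}$ law proposed for nearest-neighbor chains, and shows that full
dipolar coupling changes it only by the square root of a logarithm. In general
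there are four regimes, listed in Eq.~(\ref{Ng}), and the self-consistent
estimate describes only the first. For crystals and dipolar monolayers, the
participation number measures neither the volume of a state nor its
superradiant enhancement.

Several questions remain. For $d\ge2$, our upper bound requires
$E\le-K\Delta$, with a constant $K$ that we have not evaluated. Some such
restriction is expected on the cubic lattice, where extended states should
appear at higher energies. For $\beta<3d/4$, we control the typical value and
low moments of $N$, but not its mean. Finally, at fixed $E/\Delta$ we have
shown that the distribution of $N/N_g$ stays on the scale of unity as
$\Delta\to0$. We have not shown that it converges to a limiting shape.

\appendix

\section{Estimates of the averaged Green's function}
\label{app:g}

We work on the infinite lattice first. For derivatives of any order $n$,
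\begin{equation}\label{symbol}
\epsilon(k)\asymp e(|k|),\qquad|\partial^n\epsilon(k)|\le C_ne(|k|)|k|^{-n}.
\end{equation}
This is immediate for nearest-neighbor coupling. For a power law, split $J_x$
by a smooth dyadic partition of unity. The part with $|x|\asymp2^j$ contributes
at most $C_n2^{-j\beta}|k|^{-n}\min\{1,(2^j|k|)^2\}$, by Taylor expansion if
$2^j|k|\le1$ and by summation by parts otherwise. The sum over $j$ gives the
upper bounds. The terms with $|x|\le\max(1,1/|k|)$ give the lower bound on
$\epsilon$.

For $E\le\kappa\Delta$, we have $|\epsilon-E-i\Delta|\asymp e+\eta$. It follows
that
\begin{equation}\label{gsymbol}
|\hat g|\asymp\frac1{e+\eta},\qquad
|\partial^n\hat g|\le\frac{C_n\,e}{|k|^n(e+\eta)^2}\quad(n\ge1).
\end{equation}
We split $\hat g$ smoothly into pieces with $|k|\asymp2^{-j}$, $2^j\le\ell$,
and a remainder supported in $|k|\le C/\ell$. Integration by parts bounds the
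contribution of the $j$th piece to $g_x$ by
\begin{equation}\label{piece}
C_n\,\eta^{-1}(2^j/\ell)^\alpha\,2^{-jd}(1+2^{-j}|x|)^{-n},
\end{equation}
where we used $\eta/e(2^{-j})\le C(2^j/\ell)^\alpha$. For $\alpha<d$ and
$n>d+m$, the sum over $j$ obeys Eq.~(\ref{gbound}).

For nearest-neighbor coupling, the $n$th derivatives of the remainder are at
most $C_n\ell^n/\eta$. Its contribution is then at most
$C_n\eta^{-1}\ell^{-d}(1+|x|/\ell)^{-n}$. For a power law, this bound holds for
the cutoff function multiplied by $\hat g(0)$. The difference
$\hat g-\hat g(0)$ is at most $Ce/\eta^2$, and we split it into dyadic pieces
with $2^j>\ell$. These obey Eq.~(\ref{piece}) with $(2^j/\ell)^\alpha$ replaced
by $(\ell/2^j)^m$, and their sum is at most
$C\eta^{-1}\ell^{-d}(1+|x|/\ell)^{-d-m}$. This proves Eq.~(\ref{gbound}).

The estimates of $\|g\|_2$ and $Q$ follow by integrating Eq.~(\ref{gsymbol}),
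and $\|g\|_4^4\le Q^3$ is the Hausdorff-Young inequality. It remains to bound
$\|g\|_4$ from below. If $\beta<3d/4$, then $Q\asymp1$, and
$(T-E-i\Delta)g=1$ implies $\max_x|g_x|\ge c$. If $\beta>3d/4$,
Eq.~(\ref{gbound}) shows that a ball of radius $C\ell$ contains half of
$\|g\|_2^2$. Then
$\|g\|_4^4\ge c\ell^{-d}\|g\|_2^4\ge c\ell^{-3d}\eta^{-4}\asymp Q^3$.

In a periodic box, $g_x$ is a sum over images. This preserves
Eq.~(\ref{gbound}), with the periodic distance, once the side exceeds $\ell$.
The norms and $Q$ converge to their infinite-lattice values as the box grows.

\section{Averages over the phases}
\label{app:phase}

Eliminating a set $I$ of sites from the equations $\phi_x=z_x(S\phi)_x$
replaces $S$, on the complement $O$, by
\begin{equation}\label{schur}
\tilde S=S_{OO}+S_{OI}(Z_I^{-1}-S_{II})^{-1}S_{IO}.
\end{equation}
This matrix is symmetric. It is also unitary, because $|\phi_x|=|(S\phi)_x|$ on
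$I$. Take $O=\{0\}\cup D\cup B$, and let $Y=Z_B\tilde S_{BB}$ and
$v=Z_B\xi_B^{D\cup B}$. If the phases in $B$ are multiplied by $u$, then
\begin{equation}\label{series}
\phi_B^D=u(1-uY)^{-1}v,\qquad
\xi_A^D=\xi_A^{D\cup B}+\sum_{n\ge0}u^{n+1}\tilde S_{AB}Y^nv .
\end{equation}
It suffices to prove Eqs.~(\ref{three}) for the average over $|u|=1$.

Unitarity gives $\tilde S_{AB}^\dagger\tilde S_{AB}\le1-Y^\dagger Y$, so that
$\sum_n\|\tilde S_{AB}Y^nv\|^2\le\|v\|^2$ by telescoping. Parseval's identity
then yields Eq.~(\ref{flux}). It also shows that $\xi_A^D(u)$ belongs to $H^2$.
Since $\|\xi_A^D(u)\|^s$ is subharmonic, Eq.~(\ref{mono}) follows. Both
arguments apply equally if the unit amplitude is injected at any open site.

Equation~(\ref{frac}) is a version of a known Hilbert-Schmidt
estimate,~\cite{Aizenman06} which we prove for completeness. As $Y$ is a
contraction, $G(u)=\langle v|(1-uY)^{-1}|v\rangle$ has nonnegative real part
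for $|u|<1$. Thus $|G|^s\le\mathrm{Re}\,G^s/\cos(\pi s/2)$, and the mean of
$|G|^s$ on the circle is at most $\|v\|^{2s}/\cos(\pi s/2)$. By polarization,
the mean of $|\langle v'|(1-uY)^{-1}|v\rangle|^s$ is at most
$C_s\|v'\|^s\|v\|^s$. We take $v'=M^\dagger\chi$ and average over a standard
complex Gaussian vector $\chi$. The left-hand side becomes $\Gamma(1+s/2)$
times the mean of $\|M(1-uY)^{-1}v\|^s$. On the right-hand side, the average of
$\|M^\dagger\chi\|^s$ is at most $\|M\|_\HS^s$. This gives Eq.~(\ref{frac}).

Finally, take $D=\emptyset$ and $B=\Lambda\setminus\{0\}$. Then
$vv^\dagger=1-YY^\dagger$, and telescoping gives
$\sum_n|\langle y|Y^n|v\rangle|^2\le1$. This is the $H^2$ bound on $\phi_y(u)$
used for Eq.~(\ref{orth}).

\section{Localization in chains throughout the absorption band}
\label{app:chain}

Let $d=1$ and $\beta>1/2$, and choose $\alpha,m>1/2$. We cut the ring into
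intervals of $R\ell$ to $2R\ell$ sites, with $R\ge1$ to be fixed. The blocks
are these intervals, with the root removed. Let $j_{ab}$ be the distance
between two intervals, counted so that neighbors have $j_{ab}=1$. Until $R$ is
fixed, the constants do not depend on it.

For a block $a$ with neighbors $a^\pm$, let $t$ be the matrix (\ref{schur})
obtained by eliminating $I=a^+\cup a^-$. It depends only on the phases in $I$,
and
\begin{equation}\label{chainexp}
\xi_a^a=t_{a0}+\sum_{b:\,j_{ab}\ge2}t_{ab}\phi_b^a .
\end{equation}
We first show that
\begin{equation}\label{tbound}
\E\|t_{a0}\|^2\le\frac C\ell\,(1+j_{a0})^{-2-2m},\qquad
\E\|t_{ab}\|_\HS^2\le\frac CR\,j_{ab}^{-2-2m}.
\end{equation}
Equation~(\ref{flux}), applied column by column with all sites outside $I$
open, bounds these averages by $\|S_{a\cup I,0}\|^2$ and
$\|S_{a\cup I,b}\|_\HS^2$. The first estimate then follows from
Eq.~(\ref{gbound}), since $2\alpha>1$. For $j_{ab}\ge3$, we obtain the bound
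$CR^{-2m}j_{ab}^{-2-2m}$, which implies the second.

For $j_{ab}=2$, we compare with a resistor network with conductances
$|S_{xy}|^2$. This step is auxiliary, and we claim no novelty for it. The same
conductances, and a continuous version of the elimination below, appear in
Ref.~\onlinecite{Sabot26}. For a real function $h$, let
$\mathcal D(S)=\frac12\sum_{x,y}|S_{xy}|^2(h_x-h_y)^2$. Eliminating one site
$o$ adds $S_{xo}S_{oy}z_o/(1-z_oS_{oo})$ to $S_{xy}$. On average, this adds
$c_xc_y/c$ to $|S_{xy}|^2$, where $c_x=|S_{xo}|^2$ and
$c=\sum_{x\ne o}c_x=1-|S_{oo}|^2$. (Nothing changes if $c=0$.) This is the
star-mesh transformation. Because a weighted mean minimizes the sum of squared
deviations,
\begin{equation}
\frac1{2c}\sum_{x,y\ne o}c_xc_y(h_x-h_y)^2\le\sum_{x\ne o}c_x(h_x-h_o)^2 .
\end{equation}
The right-hand side is the part of $\mathcal D$ removed with $o$. Eliminating
the sites of $I$ one at a time therefore gives
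$\E\mathcal D(t)\le\mathcal D(S)$. Choose $h=1$ on the interval of $a$,
decreasing linearly to zero over a distance $R\ell$. Then
\begin{equation}
\E\|t_{ab}\|_\HS^2\le\mathcal D(S)\le\frac{C}{R\ell}\sum_xx^2|S_{x0}|^2
\le\frac CR ,
\end{equation}
by Eq.~(\ref{gbound}) and $2m>1$. This completes the proof of
Eq.~(\ref{tbound}).

Now consider one term of Eq.~(\ref{chainexp}). We use, in this order,
Eq.~(\ref{frac}) on $b$, H\"older's inequality for the phases in $I$,
Eq.~(\ref{flux}) with $B=I$, and Eq.~(\ref{mono}):
\begin{align}
\E\|t_{ab}\phi_b^a\|^s
&\le C\,\E\big[\|t_{ab}\|_\HS^s\,\|\xi_b^{a\cup b}\|^s\big]\nonumber\\
&\le C\big(\E\|t_{ab}\|_\HS^2\big)^{s/2}\,
\E\big[(\E_I\|\xi_b^{a\cup b}\|^2)^{s/2}\big]\nonumber\\
&\le C\big(\E\|t_{ab}\|_\HS^2\big)^{s/2}\,
\E\|\xi_{b\cup I}^{a\cup b\cup I}\|^s\nonumber\\
&\le CR^{-s/2}j_{ab}^{-s(1+m)}\,(F_b+F_{a^+}+F_{a^-}).
\end{align}
By Eqs.~(\ref{chainexp}), (\ref{tbound}), and (\ref{smu}), the finite sum
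$U'=\sum_a(1+j_{a0})^{\mu s}F_a$ satisfies
\begin{equation}
U'\le C\ell^{-s/2}+CR^{-s/2}U' .
\end{equation}
We fix $R$ so that the last coefficient is at most $1/2$. Then
$U\le C_R\,\ell^{s/2}U'$ is bounded independently of $E$ and $\Delta$, as
required.

\end{document}
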